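\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ft}{\mathfrak t}
\newcommand{\End}{{\mathcal E}nd}
\DeclareMathOperator{\Ha}{Ha}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Frobenius splitting by theta functions]{Frobenius splitting of moduli spaces of parabolic bundles by theta functions}
\author{Claude}
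\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a generic smooth projective curve with generic marked points in characteristic $p>0$. A theorem of Sun and Zhou says that, for $p>3r$, the moduli spaces of semistable parabolic bundles of rank $r$ on $C$ are $F$-split, and that certain of them are split by a $(p-1)$-power. We give a short proof, which works whenever $p\nmid r$. The splitting is built from determinants of cohomology, and these extend from a nodal curve to its smoothing without any vanishing theorem.
\end{abstract}
\keywords{Frobenius splitting, parabolic bundles, theta functions, twisted curves}
\subjclass[2020]{14H60, 14D20}
\maketitle

\section{Introduction}

Fix an algebraically closed field $\kk$ of characteristic $p>0$. A variety $M$ over $\kk$ is \emph{$F$-split} if the Frobenius map $\sO_M\to F_*\sO_M$ has an $\sO_M$-linear left inverse. For normal $M$, linear maps $F_*\sO_M\to\sO_M$ correspond to sections of $K_M^{1-p}$ on the smooth locus, and $M$ is \emph{split by a $(p-1)$-power} if some left inverse has the form $\sigma^{p-1}$ with $\sigma$ a section of $K_M^{-1}$. Flag varieties are the basic examples (see \cite{MRa}, \cite{BK}).

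Let $C$ be a smooth projective curve of genus $g$ and $I\subset C$ a finite set. A quasi-parabolic bundle is a vector bundle $E$ with a decreasing filtration of $E_x$ for each $x\in I$; the dimensions of the graded pieces form the type $\vec n(x)=(n_i(x))$. Attaching weights $a_i(x)/k$ to these pieces, with $0=a_1(x)<a_2(x)<\cdots<k$, gives data $\omega=(k,\{\vec n(x),\vec a(x)\}_{x\in I})$ and a slope
$$\mu_\omega(E)=\frac1{{\rm rk}\,E}\Big(\deg E+\frac1k\sum_{x,\,i}a_i(x)n_i(x)\Big).$$
The semistable objects of rank $r\ge2$ and degree $d$ have a normal projective moduli space $\sU_{C,\omega}$ (see \cite{MS}, \cite{Su}). The determinant is not fixed. The \emph{canonical weight} $\omega_c$ is given by $k=2r$ and $a_{i+1}(x)-a_i(x)=n_i(x)+n_{i+1}(x)$.

The $F$-splitting of $\sU_{C,\omega}$ for generic $(C,I)$ is due to Mehta and Ramadas \cite{MR} in rank two, and to Sun and Zhou \cite{SZ} in every rank for $p>3r$. The main theorem of \cite{SZ} is the case $p>3r$, $n=2+h-2g$ of the following statement. Throughout, ``generic'' refers to a dense open subset of the moduli of pointed curves.

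\begin{thm}\label{main}
Let $r\ge2$ be prime to $p$ and $d\in\mathbb Z$. Let $g\ge 0$, $h\ge0$ and $n\ge2$ satisfy $2g-2+n+h>0$. Let $C$ be a generic curve of genus $g$, with generic points $I=\{y_1,\dots,y_h\}\cup\{z_1,\dots,z_n\}$ of types $\vec n(y_i)=(r-1,1)$ and $\vec n(z_i)=(1,\dots,1)$. Then $\sU_{C,\omega_c}$ is split by a $(p-1)$-power.
\end{thm}

\begin{cor}\label{maincor}
If $p\nmid r$ and $(C,I)$ is a generic pointed curve, then $\sU_{C,\omega}$ is $F$-split for all types and weights $\omega$.
\end{cor}

The corollary is obtained as in \cite{SZ}, by adding flags and then forgetting them (Lemma \ref{reduce}).

Like \cite{MR} and \cite{SZ}, we find an anticanonical section on a nodal curve and extend it to nearby smooth curves. In \cite{SZ} the extension comes from the vanishing of an ${\rm H}^1$ on a moduli space of torsion free sheaves. That requires the seminormality of this space, a splitting of its normalization by generalized parabolic sheaves, base change for GIT quotients, and a complete reducibility statement, which is the source of the bound $p>3r$. Two inductions then lead to a four-pointed line, which is treated by wall crossing and blowing up.

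Our proof uses none of these steps. It rests on three observations.
\begin{itemize}
\item[(a)] For a suitable bundle $G$ of rank $2r$, the determinant $\theta_G$ of the complex $R\Gamma(E\otimes G)$ is an anticanonical section on the moduli of bundles $E$ with fixed determinant. To extend $\theta_G$ to a nearby curve, one only has to deform $G$.
\item[(b)] Degenerate $C$, in one step, to a union of three-pointed lines with orbifold nodes. An open part of the moduli space becomes a torus bundle over the product of the moduli spaces of the lines. On each line, an explicit sum $G$ of line bundles gives the standard splitting of a flag variety or of a projective space.
\item[(c)] To let the determinant vary, the section must be invariant under the $r$-torsion of the Jacobian. We arrange that each loop of the nodal curve consists of two identical lines, on which this group acts in opposite ways. Pairing each eigenvector with itself then gives an invariant section.
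\end{itemize}

Several ingredients are known. The sections $\theta_G$ are those of Faltings \cite{Fa} (see \cite{Ga} for parabolic bundles), and Belkale \cite{Be} deformed auxiliary bundles from a rational nodal curve in his work on strange duality. Bundles on orbifold nodal curves are studied in \cite{Ka}, \cite{So} and \cite{NY}, and degenerations to three-pointed lines in \cite{BH}. That all $r$-torsion line bundles survive on an orbifold nodal curve goes back to \cite{ACV} and \cite{Ch}. Our contribution is their application to Frobenius splitting, through the bundles $G$ in (b) and the pairing in (c).

Section 2 collects standard facts and defines theta sections. Section 3 proves Theorem \ref{main} and Corollary \ref{maincor}, assuming a statement about three-pointed lines (Theorem \ref{line}) and an extension statement (Theorem \ref{extend}). The extension statement is proved in Section 4, and the statement about lines in Section 5. No result of \cite{MR} or \cite{SZ} is used. From now on $p\nmid r$.

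\section{Preliminaries and theta sections}

Let $B$ be the spectrum of $\kk[[t]]$ or of a field containing $\kk$. Let $N$ be a smooth algebraic space over $B$, with relative canonical bundle $K_N$. In \'etale coordinates $x_1,\dots,x_m$, write a section of $K_N^{1-p}$ as $s=f\cdot(\partial_1\wedge\dots\wedge\partial_m)^{\otimes(p-1)}$, and put
\begin{equation}\label{hasse}
\Ha(s)=(-1)^m\,\partial_1^{p-1}\cdots\partial_m^{p-1}f .
\end{equation}
Its value at the origin is the coefficient of $(x_1\cdots x_m)^{p-1}$ in $f$. Over an algebraically closed field, $\Ha(s)=\varphi_s(1)^p$, where $\varphi_s:F_*\sO_N\to\sO_N$ is the map corresponding to $s$ (see \cite[\S1.3]{BK}). So $\Ha(s)$ is a regular function independent of the coordinates, and $s$ is a splitting exactly when $\Ha(s)=1$. Independence of the coordinates over any $B$ follows by passing to the geometric generic fiber.

\begin{defn}
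A section $\sigma\in{\rm H}^0(N,K_N^{-1})$ is \emph{ordinary} if the function $\Ha(\sigma^{p-1})$ is not identically zero.
\end{defn}

\begin{prop}\label{basic}
In {\rm(2)--(4)} the base is an algebraically closed field.
\begin{itemize}
\item[(1)] $\Ha$ is linear over the base, commutes with base change and \'etale pullback, and satisfies $\Ha(s\boxtimes s')=\Ha(s)\boxtimes\Ha(s')$.
\item[(2)] Let $\rho:N'\to N$ be a torsor under a torus $T$, and identify $\rho^*K_N^{-1}$ with $K_{N'}^{-1}$ by a generator of $\det{\rm Lie}\,T$. Then $\sigma$ is ordinary if and only if $\rho^*\sigma$ is.
\item[(3)] A smooth projective variety with an ordinary section is split by a $(p-1)$-power.
\item[(4)] If $f:M'\to M$ satisfies $f_*\sO_{M'}=\sO_M$ and $M'$ is $F$-split, so is $M$. If $f$ is a proper birational morphism of normal varieties and $M'$ is split by a $(p-1)$-power, so is $M$.
\end{itemize}
\end{prop}

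\begin{proof}
(1) is clear from \eqref{hasse}. In (2) we may therefore assume that the torsor is trivial, and use $\Ha((x\partial_x)^{\otimes(p-1)})=1$ on $\mathbb G_m$. In (3), $\Ha(\sigma^{p-1})$ is a nonzero constant, and we rescale $\sigma$. For the first part of (4), push the splitting forward. In the second, $f$ is an isomorphism outside a subset of codimension at least two in $M$, so the anticanonical section extends to the smooth locus of $M$.
\end{proof}

Next we move the weight. Let $(C,I)$ be any smooth pointed curve with numerical data and types as in Theorem \ref{main}. Let $\sB$ be the smooth irreducible stack of all quasi-parabolic bundles of rank $r$, degree $d$ and these types. The following estimate is of the kind given in \cite[Proposition 5.1]{Su}. We prove it by the Euler form computation familiar from quiver representations \cite{Sc}.

\begin{lem}\label{codim}
The bundles that are not $\omega_c$-stable have codimension at least $g-1+|I|/2>0$ in $\sB$.
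\end{lem}

\begin{proof}
Consider an exact sequence $0\to E'\to E\to E''\to0$ of nonzero quasi-parabolic bundles. The sheaf of flag preserving maps $E'\to E''$ has Euler characteristic
$$\chi(E',E'')=r'r''(1-g)+r'd''-r''d'-\sum_x\sum_{i>j}n_i'(x)n_j''(x).$$
Put $c_i=\sum_{j<i}n_j-\sum_{j>i}n_j$ at each point. Then $\sum_i n_ic_i=0$, and for the canonical weight $c_i-a_i$ is independent of $i$. Hence
\begin{align*}
\chi(E',E'')-\chi(E'',E')&=2(r'd-rd')-\sum_{x,\,i}n_i'(x)c_i(x)\\
&=2rr'\big(\mu_{\omega_c}(E)-\mu_{\omega_c}(E')\big).
\end{align*}
The sum $\sum_{i\ne j}n_i'n_j''$ equals $r'r''$ at a point of type $(1,\dots,1)$, and is at least $1$ at a point of type $(r-1,1)$. So if $\mu_{\omega_c}(E')\ge\mu_{\omega_c}(E)$, then
\begin{align*}
-2\chi(E',E'')&\ge-\chi(E',E'')-\chi(E'',E')\\
&\ge r'r''(2g-2+n)+h\ \ge\ 2g-2+|I|.
\end{align*}
The stack of such sequences with given numerical invariants has dimension
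$$-\chi(E',E')-\chi(E'',E'')-\chi(E'',E')=\dim\sB+\chi(E',E'').$$
It is representable over $\sB$, and finitely many invariants occur over each quasi-compact open subset of $\sB$. The lemma follows.
\end{proof}

Let $\omega'$ be obtained from $\omega_c$ by a small general rational perturbation of the weights at $z_1$. The flag there is complete, so an equality $\mu(E')=\mu(E)$ is a nontrivial linear condition on these weights. Therefore
$$\omega_c\text{-stable}\ \Rightarrow\ \omega'\text{-stable}\ \Leftrightarrow\ \omega'\text{-semistable}\ \Rightarrow\ \omega_c\text{-semistable}.$$
By Lemma \ref{codim}, $\sU_{C,\omega'}$ is a nonempty smooth projective variety, with a birational morphism to $\sU_{C,\omega_c}$.

\begin{lem}\label{reduce}
Suppose that $\sU_{C,\omega'}$ is split by a $(p-1)$-power. Then so is $\sU_{C,\omega_c}$. If moreover $h=0$ and $n\ge6$, then $\sU_{C,\omega}$ is $F$-split for all data $\omega$ on any subset of $I$.
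\end{lem}

\begin{proof}
The first claim is Proposition \ref{basic} (4). For the second, forgetting parts of the flags makes $\sB$ a bundle of products of flag varieties over the stack of quasi-parabolic bundles of the type of $\omega$. Let $\sB^\circ\subset\sB$ be the preimage of the $\omega$-semistable locus. The direct image of $\sO$ under $\sB^\circ\to\sU_{C,\omega}$ is $\sO$. This remains true after removing the $\omega'$-unstable points, which have codimension at least two by Lemma \ref{codim}. So there are an open subset $U\subset\sU_{C,\omega'}$ and a morphism $f:U\to\sU_{C,\omega}$ with $f_*\sO_U=\sO$, and Proposition \ref{basic} (4) applies.
\end{proof}

We now pass to orbifolds. A \emph{twisted curve} $X$ over $B$ will mean a balanced twisted curve in the sense of \cite{ACV} and \cite{Ol}, with connected geometric fibers and with stabilizer $\mu_r$ at every marking and every node. Thus its geometric fibers look like $[\Spec\kk[u]/\mu_r]$ at a marking and like $[\Spec(\kk[u,v]/(uv))/\mu_r]$ at a node, where $\zeta\cdot(u,v)=(\zeta u,\zeta^{-1}v)$. Let $\pi$ be the map to the coarse curve. We write $x$ also for the reduced divisor at a marking $x$, so $\sO(rx)$ comes from the coarse curve. Since $\pi_*$ is exact, coherent sheaves on $X$ have no ${\rm H}^2$.

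Each marking is declared to be either \emph{full} or \emph{of line type}. A rank $r$ bundle $E$ on $X$ is \emph{admissible} if its fiber is the regular representation of $\mu_r$ at all nodes and full markings, and is isomorphic to the fiber of $\sO^{r-1}\oplus\sO(y)$ at each marking $y$ of line type. For smooth $X$, put
$$\bar E=\pi_*E,\qquad Q_{x,j}=\bar E/\pi_*(E(-jx))\qquad(0\le j\le r).$$
By \cite{Bo}, these quotients of $\bar E_x$ identify admissible bundles, also in families, with quasi-parabolic bundles on the coarse curve. The type is $(1,\dots,1)$ at a full marking $z$, where $\dim Q_{z,j}=j$. It is $(r-1,1)$ at a marking $y$ of line type, where $\dim Q_{y,1}=r-1$.

Given a line bundle $\Lambda$ on $X$, let $\sM=\sM(X,\Lambda)$ be the stack of admissible bundles $E$ with an isomorphism $\det E\cong\Lambda$, and let $\sE$ be the universal bundle. The stack of vector bundles on $X$ is algebraic and locally of finite type \cite{Li}. Both it and $\sM$ are smooth over $B$, because obstructions lie in an ${\rm H}^2$. In particular, over $\kk[[t]]$ every vector bundle on the closed fiber extends to $X$.

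The simple bundles form an open substack of $\sM$. It is a $\mu_r$-gerbe over a smooth algebraic space $N=N(X,\Lambda)$, whose tangent spaces are ${\rm H}^1(\End_0E)$. Write $\lambda(\cdot)=\det R\Gamma(X,\cdot)$ for the determinant of cohomology, and set
$$\sA=\lambda(\End_0\,\sE)^{-1}\in\Pic\sM .$$
Sections of $\sA$ then restrict to sections of $K_N^{-1}$.

\begin{defn}\label{test}
A \emph{test bundle} is a bundle $G$ of rank $2r$ on $X$ such that
\begin{itemize}
\item[(1)] its fiber at each node and each full marking is twice the regular representation;
\item[(2)] its fiber at each marking $y$ of line type is that of $\sO^r\oplus\sO(-y)^r$;
\item[(3)] $\chi(E\otimes G)=0$ for all $E$ in $\sM$.
\end{itemize}
Locally on $\sM$, the complex $R\Gamma(X,\sE\otimes G)$ is then a square matrix, whose determinant defines a section $\theta_G$ of $\lambda(\sE\otimes G)^{-1}$. A \emph{theta section} is the image of some $\theta_G$ under an isomorphism $\lambda(\sE\otimes G)^{-1}\cong\sA$ on $\sM$. We use the same name for its restriction to $N$.
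\end{defn}

\begin{lem}\label{anti}
If $X$ is smooth over a field, then $\lambda(\sE\otimes G)^{-1}\cong\sA$ for every test bundle $G$.
\end{lem}

\begin{proof}
We use Deligne's functorial isomorphism $\lambda(\alpha\otimes\beta)\cong\langle\det\alpha,\det\beta\rangle$ for virtual bundles $\alpha,\beta$ of rank zero on a family of smooth projective curves \cite[\S7]{De}. The line bundle $\det\bar\sE$ is pulled back from the coarse curve. Taking $\alpha=\bar\sE-\sO^r$ and $\beta=L-\sO$ gives $\lambda(\bar\sE\otimes L)\cong\lambda(\bar\sE)$ for every line bundle $L$ on that curve. By Serre duality, $\lambda(\bar\sE^\vee)\cong\lambda(\bar\sE)$. Taking $\beta=\alpha^\vee$ now gives $\lambda(\End\,\bar\sE)\cong\lambda(\bar\sE)^{2r}$.

Filter $G$ with quotients of the form $\pi^*L(-\sum j_xx)$, $0\le j_x<r$. Such a quotient contributes $\lambda(\bar\sE)^{-1}\otimes\bigotimes_x\det Q_{x,j_x}$ to $\lambda(\sE\otimes G)^{-1}$. By Definition \ref{test},
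$$\lambda(\sE\otimes G)^{-1}\cong\lambda(\bar\sE)^{-2r}\otimes\bigotimes_z\bigotimes_{j=1}^{r-1}(\det Q_{z,j})^2\otimes\bigotimes_y(\det Q_{y,1})^r .$$
On the other hand, $\pi_*\End\,\sE\subset\End\,\bar\sE$ is the subsheaf preserving the flags, and the quotient is the sum of the tangent spaces of the flag varieties. As $\det\bar\sE_x$ is trivial, these have determinant $\bigotimes_j(\det Q_{z,j})^2$ at $z$ and $(\det Q_{y,1})^r$ at $y$. So $\sA$ is given by the same formula.
\end{proof}

\section{The degeneration argument}

By Lemma \ref{reduce}, Theorem \ref{main} follows from the next theorem. So does Corollary \ref{maincor}, after enlarging $I$ to a generic set of at least six points.

\begin{thm}\label{generic}
Under the hypotheses of Theorem \ref{main}, $\sU_{C,\omega'}$ is split by a $(p-1)$-power.
\end{thm}

Let $P$ be the twisted projective line with markings $a,b,c$ over $0,\infty,1$, where $a$ and $b$ are full. We write $P=P_z$ if $c$ is full, and $P=P_y$ if $c$ is of line type. The line bundle $\xi=\sO(a-b)$ has order $r$. In Section 5 we prove the following.

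\begin{thm}\label{line}
For $P=P_z$ and for $P=P_y$, there is a line bundle $\Lambda_P$ such that $N(P,\Lambda_P)$ is nonempty and has an ordinary theta section.
\end{thm}

We build a nodal twisted curve from \emph{beads}, each of which has two \emph{ends}. A \emph{single bead} is a copy of $P_z$ or $P_y$, with ends $a$ and $b$. A \emph{double bead} consists of two copies of $P_z$, with $a$ glued to $a$ and $b$ glued to $b$; its ends are the two points $c$. Join $g$ double beads, $n-2$ single beads $P_z$ and $h$ single beads $P_y$ end to end in a row, and call the result $X_0$. Its markings are the two free ends and the points $c$ of the single beads. So $X_0$ has genus $g$, with $n$ full markings and $h$ markings of line type.

Deformations of twisted curves are unobstructed, and $X_0$ is a fiber of a family over a smooth variety dominating $\overline{\mathcal M}_{g,n+h}$ (see \cite[\S3]{ACV}, \cite{Ol}). Send local coordinates of this variety to algebraically independent elements of $t\,\kk[[t]]$. We get a twisted curve
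$$\sX\to S=\Spec\kk[[t]]$$
with closed fiber $X_0$, whose generic fiber lies over the generic point of $\mathcal M_{g,n+h}$.

The line bundles $\Lambda_P$ on the components $X_v$ of $X_0$ can be glued, since at each node their fibers are the determinant of the regular representation. Extend the result to a line bundle $\Lambda$ on $\sX$. In this section and the next, $\sM$, $N$ and $\sA$ refer to $(\sX,\Lambda)$. A subscript $0$ or $v$ refers to $X_0$ or $X_v$. Let $W_v\subset{\rm H}^0(K_{N_v}^{-1})$ be the span of the theta sections.

Let $N_0^\circ\subset N_0$ be the open set of bundles that are simple on every component, and let
$$\rho:N_0^\circ\to\prod_vN_v$$
be the restriction map. A bundle on $X_0$ consists of bundles on the components and $\mu_r$-equivariant identifications of their fibers at the nodes. The automorphisms of determinant one of the regular representation form the diagonal torus $T\subset{\rm SL}_r$, with Lie algebra $\ft$. So $\rho$ is a torsor under the quotient of $\prod_{\rm nodes}T$ by the image of $\prod_v\mu_r$. This quotient is a torus with Lie algebra $\bigoplus_{\rm nodes}\ft$. As in Proposition \ref{basic} (2), we obtain a linear map
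$$\rho^*:\bigotimes_v{\rm H}^0(K_{N_v}^{-1})\to{\rm H}^0(K_{N_0^\circ}^{-1})$$
that preserves ordinary sections. In Section 4 we prove the following.

\begin{thm}\label{extend}
Every element of $\rho^*(\bigotimes_vW_v)$ is the restriction of a section of $K_N^{-1}$ on $N$.
\end{thm}

These two theorems already give the result for fixed determinant. The next two lemmas allow the determinant to vary. Let $(C,I)$ be the coarse pointed curve of the geometric generic fiber of $\sX$, and let $J$ be its Jacobian.

\begin{lem}\label{torsion}
There is a subgroup $\Gamma\subset\Pic(\sX)[r]$ such that:
\begin{itemize}
\item[(1)] each element of $\Gamma$ is trivial on the single beads, and restricts to $(\xi^m,\xi^{-m})$ on the two components of each double bead, with $m$ depending on the bead;
\item[(2)] restriction to the geometric generic fiber identifies $\Gamma$ with $J[r]$;
\item[(3)] $\Gamma$ acts on $N$ and on the $N_v$ by tensor product, and $\rho^*$ is equivariant.
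\end{itemize}
\end{lem}

\begin{proof}
The nodes are balanced, so $\xi$ on one component of a double bead and $\xi^{-1}$ on the other have the same characters at their two common nodes. Hence the line bundles on $X_0$ satisfying (1) form an extension of $(\mathbb Z/r)^g$ by the divisible group $(\kk^*)^g$ of gluing parameters. Its $r$-torsion subgroup has order $r^{2g}$. Since ${\rm H}^2(\sO_{X_0})=0$ and $r$ is invertible on ${\rm H}^1(\sO_{X_0})$, every $r$-torsion line bundle on $X_0$ lifts uniquely to one on $\sX$. Let $\Gamma$ be the group of these $r^{2g}$ lifts.

Their characters at the markings are trivial, so we get a homomorphism $\Gamma\to J[r]$. If $\gamma$ is in the kernel, then $\gamma|_{X_0}$ has a nonzero section by semicontinuity. The $r$-th power of this section is a nonzero constant, so $\gamma|_{X_0}$, and hence $\gamma$, is trivial. As $|J[r]|=r^{2g}$, this proves (2).

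Tensoring by $\gamma\in\Gamma$ preserves admissibility and the determinant, and commutes with $\rho$. At each node it permutes the $r$ eigenlines cyclically, and so acts on $\det\ft$ by the sign of this permutation. The permutations at the two inner nodes of a double bead are shifts by $\pm m$, which have the same sign. At all other nodes they are trivial. So $\gamma$ acts trivially on $\det(\bigoplus_{\rm nodes}\ft)$, which proves (3).
\end{proof}

\begin{lem}\label{double}
Let $X_v$ and $X_w$ be the components of a double bead. Then $W_v\otimes W_w$ contains an ordinary section on $N_v\times N_w$ that is invariant under $(\xi,\xi^{-1})$.
\end{lem}

\begin{proof}
Both components are copies of $(P_z,\Lambda_{P_z})$, so $N_v=N_w$ and $W_v=W_w$. The automorphism $E\mapsto E\otimes\xi$ pulls a theta section for $G$ back to a theta section for $G\otimes\xi$. Hence it acts on $W_v$, and its $r$-th power is the identity. Write the ordinary section of Theorem \ref{line} as a sum $s=s_1+\dots+s_l$ of eigenvectors $s_i\in W_v$. For any $c_1,\dots,c_l\in\kk$, the section
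$$\tau=\sum_ic_i\,s_i\boxtimes s_i$$
is invariant under $(\xi,\xi^{-1})$. In multi-index notation, with $s^e=\prod s_i^{e_i}$,
\begin{align*}
\Ha(s^{p-1})&=\sum_{|e|=p-1}\binom{p-1}{e}\Ha(s^e),\\
\Ha(\tau^{p-1})&=\sum_{|e|=p-1}\binom{p-1}{e}\,c^e\,\Ha(s^e)\boxtimes\Ha(s^e).
\end{align*}
By the first formula, some $\Ha(s^e)$ is nonzero. The multinomial coefficients are prime to $p$, so the second expression is a nonzero polynomial in $c$. Thus $\tau$ is ordinary for general $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Take the section of Theorem \ref{line} on each single bead and that of Lemma \ref{double} on each double bead. Apply $\rho^*$ to their exterior product. The result is an ordinary section $\sigma_0$ on $N_0^\circ$, and it is $\Gamma$-invariant by Lemma \ref{torsion}. Extend it to $N$ by Theorem \ref{extend}, and average the extension over $\Gamma$, whose order is prime to $p$. We obtain an invariant $\sigma\in{\rm H}^0(K_N^{-1})$ that still restricts to $\sigma_0$. The function $\Ha(\sigma^{p-1})$ is nonzero on the closed fiber. By flatness, it is nonzero on the geometric generic fiber $N_{\bar\eta}$.

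The space $N_{\bar\eta}$ parametrizes the simple quasi-parabolic bundles on $(C,I)$ with a certain determinant $L$, and it is irreducible (see Lemma \ref{connect}). Tensoring by $\sO(z_1)$ on the twisted curve preserves admissibility, commutes with $J[r]$, and raises $\deg\bar E$ by one. So we may assume that $\deg L=d$. The fiber $\sU^L$ over $L$ of the determinant map of $\sU_{C,\omega'}$ is then a nonempty open subset of $N_{\bar\eta}$. Hence $\sigma$ gives an ordinary $J[r]$-invariant section on $\sU^L$.

The relative Jacobian of the coarse curve of $\sX$ is smooth over $S$, with closed fiber $\mathbb G_m^g$. A translation invariant generator $\delta$ of its anticanonical bundle is ordinary on that fiber, hence also on $J$. The map
$$\sU^L\times J\to\sU_{C,\omega'},\qquad (E,L')\mapsto E\otimes L',$$
is an \'etale $J[r]$-torsor, and $\sigma\boxtimes\delta$ is invariant. So it descends to an ordinary section on $\sU_{C,\omega'}$. By Proposition \ref{basic} (3), there is a section $\sigma'$ on $\sU_{C,\omega'}$ with $\Ha(\sigma'^{\,p-1})=1$.

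The pointed curve $(C,I)$, the section $\sigma'$ and this identity are defined over a finitely generated $\kk$-subalgebra $R\subset\overline{\kk((t))}$. Moduli spaces of stable bundles commute with base change, so the theorem holds at every closed point of $\Spec R$. The image of $\Spec R$ in $\mathcal M_{g,n+h}$ is constructible and contains the generic point. It therefore contains a dense open set.
\end{proof}

\begin{rmk}
Invariance under $J[r]$ is not automatic. Take $g=1$, $r=2$, $d=0$, $I=\emptyset$ and $p\ne2$. The moduli space with fixed determinant is $\mathbb P^1$, which is split by a $(p-1)$-power. But $J[2]$ fixes no nonzero vector field on $\mathbb P^1$, so the full moduli space $(\mathbb P^1\times J)/J[2]$ has no nonzero anticanonical section.
\end{rmk}

\section{Extension of theta sections from the nodal curve}

This section proves Theorem \ref{extend}. We first adapt a classical argument (see \cite{At}) to twisted curves.

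\begin{lem}\label{connect}
Let $X$ be a twisted curve over an algebraically closed field, with a line bundle $\Lambda$. Any two points of $\sM(X,\Lambda)$ lie in the image of a morphism from $\mathbb A^1$. Hence this stack is irreducible if it is nonempty, and its invertible functions are constant.
\end{lem}

\begin{proof}
Let $E$ and $E'$ be two points. Line bundles with prescribed characters at the markings and nodes exist: take suitable divisors on the normalization, and glue. So there is a sum $D$ of $r-1$ line bundles whose fiber at each of these points embeds equivariantly in that of $E$, and hence in that of $E'$. Twist $D$ by a very negative line bundle from the coarse curve. Then ${\rm Hom}(D,E)$ surjects onto the space of equivariant maps $D_x\to E_x$ at every point $x$.

A general map $D\to E$ is therefore injective at the finitely many markings and nodes. It is also injective at all other points, since the noninjective $r\times(r-1)$ matrices have codimension two. The same holds for $E'$. So $E$ and $E'$ are both extensions of $\Lambda\otimes\det D^{-1}$ by $D$. All such extensions are admissible, and we join the two classes by a line in ${\rm Ext}^1$. The last assertion follows because the stack is smooth and invertible functions on $\mathbb A^1$ are constant.
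\end{proof}

\begin{lem}\label{total}
For every test bundle $G$ on $\sX$, there is an isomorphism $\lambda(\sE\otimes G)^{-1}\cong\sA$ on $\sM$.
\end{lem}

\begin{proof}
Lemma \ref{anti} gives an isomorphism on the generic fiber. The stack $\sM$ is smooth over $S$, and $\sM_0$ is irreducible by Lemma \ref{connect}. So the divisor of this isomorphism is a multiple of $\sM_0={\rm div}(t)$, and we multiply by a power of $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extend}]
By linearity it suffices to extend $\rho^*(\bigotimes_vs_v)$, where $s_v$ is a theta section for a test bundle $G_v$ on $X_v$. Number the components, and let $Z_v\subset X_v$ be the reduced divisor of points where $X_v$ meets earlier components. The bundles $G_v(Z_v)$ have twice the regular representation as fiber at every node. So they can be glued to a bundle on $X_0$, which we extend to a bundle $G$ on $\sX$.

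Restricting successively to $X_1$, $X_1\cup X_2,\dots$ filters $\sO_{X_0}$ with quotients $\sO_{X_v}(-Z_v)$. Over $\sM_0$, this filters $\sE\otimes G$ with quotients $\sE_v\otimes G_v$. Each quotient has Euler characteristic zero. As $\sM$ is connected by Lemma \ref{connect}, $G$ is a test bundle. The determinant of a block triangular matrix is the product of the determinants of its diagonal blocks, so on $\sM_0$ we have
\begin{equation}\label{prod1}
\lambda(\sE\otimes G)^{-1}\cong\bigotimes_v\lambda(\sE_v\otimes G_v)^{-1},\qquad\theta_G\mapsto\bigotimes_v\theta_{G_v}.
\end{equation}
The normalization sequence of $X_0$ gives an exact triangle
$$R\Gamma(X_0,\End_0\,\sE)\to\bigoplus_vR\Gamma(X_v,\End_0\,\sE_v)\to\bigoplus_{\rm nodes}\ft\otimes\sO_{\sM_0},$$
and hence an isomorphism
\begin{equation}\label{prod2}
\bigotimes_v\sA_v\cong\sA|_{\sM_0}.
\end{equation}
Over $N_0^\circ$, the cohomology sequence of this triangle is the tangent sequence of the torsor $\rho$. So \eqref{prod2} restricts there to the identification defining $\rho^*$, up to a nonzero constant.

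Compose \eqref{prod1}, the isomorphisms defining the $s_v$, and \eqref{prod2}. We get an isomorphism $\lambda(\sE\otimes G)^{-1}\cong\sA$ on all of $\sM_0$, which takes $\theta_G$ to a nonzero multiple of $\rho^*(\bigotimes_vs_v)$ over $N_0^\circ$. By Lemma \ref{connect}, it differs by a constant from the restriction of the isomorphism of Lemma \ref{total}. So a theta section for $G$ on $\sM$ is the required extension.
\end{proof}

\section{Parabolic bundles on the three-pointed line}

This section proves Theorem \ref{line}. Let $P'=[\mathbb P^1/\mu_r]$, where $\mu_r$ scales the coordinate $w$, and let $\nu:\mathbb P^1\to P'$ be the quotient map. The points $a,b,c$ are the images of $w=0,\infty,1$. There is a map $q:P\to P'$ which forgets the orbifold structure at $c$. Put
$$E_0=\nu_*\sO_{\mathbb P^1}\cong\bigoplus_{i=0}^{r-1}\xi^i .$$
Its fibers at $a$ and $b$ are regular representations. Its fiber at $c$ is $H=\kk[w]/(w^r-1)$, and the summands correspond to the basis $w^i$, $i\in\mathbb Z/r$. For $i\not\equiv0\pmod r$, the direct image of $\xi^i$ on the coarse line is $\sO(-1)$. Hence ${\rm Ext}^1(E_0,E_0)=0$, and the endomorphisms of $E_0$ are the diagonal matrices in this basis.

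If $P=P_z$, let $Y$ be the variety of complete flags $H=V^0\supset V^1\supset\dots\supset V^r=0$. If $P=P_y$, let $Y$ be the projective space of lines $V^1\subset V^0=H$, and put $V^j=0$ for $j\ge2$. Each $V\in Y$ defines an admissible bundle $E_V$ on $P$ by
\begin{equation}\label{EV}
q_*(E_V(-jc))=\ker(E_0\to H/V^j)\qquad(0\le j\le r).
\end{equation}
Its determinant $\Lambda_P$ does not depend on $V$.

\begin{lem}\label{chart}
The space $N(P,\Lambda_P)$ is nonempty, and the pullback of $\sA$ under $Y\to\sM(P,\Lambda_P)$ is $K_Y^{-1}$. A section of $\sA$ is ordinary on $N(P,\Lambda_P)$ if its pullback is ordinary on $Y$.
\end{lem}

\begin{proof}
Since $E_0$ is rigid, the bundles $E_V$ form an open substack $[Y/T]$ of $\sM(P,\Lambda_P)$, where $T\subset{\rm SL}(H)$ is the diagonal torus. A diagonal matrix preserving a general line is scalar, so the open set $Y^\circ$ where $E_V$ is simple is nonempty. It is a $T/\mu_r$-torsor over an open subset of $N(P,\Lambda_P)$. The quotient of $\End_0E_0$ by $q_*\End_0E_V$ is the tangent space of $Y$ at $V$. So on $Y$ the complex $R\Gamma(\End_0\,\sE)$ is the infinitesimal action $\ft\otimes\sO_Y\to T_Y$. This identifies the pullback of $\sA$ with $K_Y^{-1}$ on all of $Y$, compatibly with the torsor. Now apply Proposition \ref{basic} (2).
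\end{proof}

For integers $u$, $u'$ and $0\le j<r$ with $u'-u=\dim H/V^j$, put
$$L(u,u';j)=\sO_P\big(-ua+(u'-1)b-jc\big).$$

\begin{lem}\label{minor}
On $Y$, the complex $R\Gamma(P,\sE\otimes L(u,u';j))$ is the natural map
$$\langle w^u,w^{u+1},\dots,w^{u'-1}\rangle\to H/V^j$$
between bundles of the same rank.
\end{lem}

\begin{proof}
By the projection formula, $E_0(-ua+(u'-1)b)$ has the cohomology of $\sO_{\mathbb P^1}(-u[0]+(u'-1)[\infty])$. This line bundle has no ${\rm H}^1$, and $w^u,\dots,w^{u'-1}$ is a basis of its ${\rm H}^0$. Now use \eqref{EV}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{line}]
By Lemmas \ref{minor} and \ref{connect}, any sum of line bundles $L(u,u';j)$ satisfies condition (3) of Definition \ref{test}. So a sum of $2r$ of them is a test bundle provided that:
\begin{itemize}
\item $u$ and $u'$ each take every value modulo $r$ twice;
\item for $P_z$, $j$ takes each of the values $0,\dots,r-1$ twice;
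\item for $P_y$, $j$ takes each of the values $0$ and $1$ exactly $r$ times.
\end{itemize}
Such a sum has a theta section by Lemma \ref{anti}. On an open affine space in $Y$ with coordinates $x_1,\dots,x_m$, write its pullback as $f\cdot\partial_1\wedge\dots\wedge\partial_m$. Up to a nonzero constant, $f$ is the product of the determinants of the maps in Lemma \ref{minor}. By Lemma \ref{chart}, it suffices to choose the sum so that $(x_1\cdots x_m)^{p-1}$ occurs in $f^{p-1}$.

For $P=P_y$, take
$$G=\bigoplus_{u=0}^{r-1}\Big(L(u,u;0)\oplus L(u,u+r-1;1)\Big).$$
This is a test bundle. The summands with $j=0$ contribute $1$, and the others contribute the $r$ homogeneous coordinates of the line $V^1$. On a standard chart of $Y=\mathbb P^{r-1}$ we get $f=x_1\cdots x_{r-1}$, as required.

For $P=P_z$, take
$$G=\bigoplus_{j=0}^{r-1}L\big(-\lfloor j/2\rfloor,\lceil j/2\rceil;\,j\big)\ \oplus\ \bigoplus_{j=1}^{r}L\big(\lceil j/2\rceil,\,r-\lfloor j/2\rfloor;\,r-j\big).$$
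Modulo $r$, the values of $u$ are $\lceil i/2\rceil$ for $-r<i\le r$, and those of $u'$ are $\lceil i/2\rceil$ for $-r\le i<r$. Each list contains every residue twice. The third argument takes each of the values $0,\dots,r-1$ twice. So $G$ is a test bundle.

Order the basis of $H$ as
$$(e_1,e_2,\dots,e_r)=(1,\,w^{-1},\,w,\,w^{-2},\,w^2,\dots).$$
The $j$-th summands of the two sums give the maps
$$\langle e_1,\dots,e_j\rangle\to H/V^j\qquad\text{and}\qquad\langle e_{j+1},\dots,e_r\rangle\to H/V^{r-j}.$$
Use the chart of lower unitriangular matrices $(x_{il})$, in which $V^j$ is spanned by the first $r-j$ columns. There the second map is an isomorphism. The determinant of the first is, up to sign, the minor $\Delta_j$ on rows $j+1,\dots,r$ and columns $1,\dots,r-j$. Thus we may take $f=\Delta_1\cdots\Delta_{r-1}$.

Give $x_{il}$ the weight $(i-l)^2$; this is consistent with $x_{ii}=1$. In every term of $\Delta_j$, the $r-j$ differences $i-l$ add up to $j(r-j)$. By convexity, the unique term of least weight is $\prod_{i-l=j}x_{il}$. Hence the unique term of least weight in $f^{p-1}$ is $\prod_{i>l}x_{il}^{p-1}$, and its coefficient is $1$.
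\end{proof}

\begin{rmk}
For $P_z$, the section on $Y$ is the classical one that vanishes on the Schubert divisors of two opposite flags \cite[\S2.3]{BK}, and we checked it by initial terms in the manner of \cite{Kn}. The alternating order of the basis is what makes it a theta section. A similar order appears in \cite[\S5]{SZ}, in the analysis of a four-pointed line.
\end{rmk}

\end{document}
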